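\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newtheorem{example}[theorem]{\textbf{Example}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\O}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\tE}{{\widetilde E}}
\newcommand{\hF}{{\widehat F}}
\newcommand{\hB}{{\widehat B}}
\newcommand{\dbn}{|\!|\!|}

\begin{document}

\title[Non-autonomous stochastic evolution equations]
{A short proof of well-posedness and space-time regularity for
non-autonomous stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

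\begin{abstract}
We give a short proof of Veraar's theorem on existence, uniqueness and
space-time regularity of mild solutions to
\[
dU(t)=(A(t)U(t)+F(t,U(t)))\,dt+B(t,U(t))\,dW_H(t),\qquad U(0)=u_0,
\]
in a UMD space $E$ with type $2$, under the Acquistapace--Terreni
conditions. The factorization method is replaced by one moment bound in
$E$ and a geometric series. A random weight in the fixed point norm
handles non-integrable initial values in the same step as integrable
ones. No geometric condition on the regularity spaces is needed.

The original proof uses an interpolation inequality for these spaces that
is not listed among its hypotheses. We show that it is superfluous when
the Acquistapace--Terreni exponent $\nu$ is at least $\frac12$, and that
for every $\nu<\frac12$ the theorem can fail without it.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the parabolic problem
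\begin{equation}\label{SE}\tag{SE}
\left\{\begin{aligned}
dU(t)&=(A(t)U(t)+F(t,U(t)))\,dt+B(t,U(t))\,dW_H(t),\quad t\in[0,T],\\
U(0)&=u_0,
\end{aligned}\right.
\end{equation}
in a UMD Banach space $E$ with type $2$. The noise $W_H$ is a cylindrical
Brownian motion in a separable Hilbert space $H$. The operators $A(t)$
satisfy the conditions (AT) of Acquistapace and Terreni \cite{AT}, so
their domains may vary with $t$, and they generate an evolution family
$P(t,s)$. The coefficients $F$ and $B$ are Lipschitz, and $u_0$ need not
have any moments.

The usual route to path regularity for such equations is the
factorization method of Da Prato, Kwapie\'n and Zabczyk \cite{DKZ}.
Seidler \cite{Sei} adapted it to evolution families, and Brze\'zniak
\cite{Brz} to spaces of martingale type $2$. Sanz-Sol\'e and Vuillermot
\cite{SSV} used it for second order equations with time-dependent boundary
conditions. The general result under (AT) is due to Veraar
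\cite[Theorems 1.1 and 6.3]{V}, who built on joint work with Zimmerschied
\cite{VZ}.

Factorization remains the tool in later work on the autonomous case, such
as \cite{HHL}. An alternative based on integration by parts was found by
Pronk and Veraar \cite{PV}. It allows random $A(t)$, but it relies on the
additional bound $\|P(t,s)A(s)\|\lesssim(t-s)^{-1}$. Initial values without
moments are usually treated by solving a sequence of truncated problems
and patching the solutions; see \cite{V} and, recently, \cite{TH}.

Our purpose is to prove Veraar's theorem without either factorization or
patching. We first state the case where $F$ and $B$ are defined on $E$
and take values in $E$ and $\g(H,E)$. The full result, with coefficients
that map interpolation spaces into extrapolation spaces, is
Theorem~\ref{thm:main}. Below, $E^t_\eta=(E,D(A(t)))_{\eta,2}$, and
$\tE_\eta$, $0\le\eta\le\eta_0$, are time-independent spaces containing
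the $E^t_\eta$. The hypotheses are given in Sections~\ref{sec:prel}
and~\ref{sec:eq}.

\begin{theorem}\label{thm:intro}
Assume (AT), (H1), (I), and (H2), (H3) with $a=\theta_F=\theta_B=0$. Let
$u_0:\O\to E$ be strongly $\F_0$-measurable.
\begin{enumerate}
\item Problem \eqref{SE} has a unique mild solution $U$ with paths in
$C([0,T];E)$ a.s.
\item If $\delta,\lambda\ge0$, $\delta+\lambda<\min\{\frac12,\eta_0\}$ and
$u_0\in E^0_{\delta+\lambda}$ a.s., then $U\in C^\lambda([0,T];\tE_\delta)$
a.s.
\end{enumerate}
\end{theorem}

Hypothesis (I) asks that the spaces $\tE_\eta$ satisfy the usual
interpolation inequality, or else that the exponent $\nu$ in (AT) be at
least $\min\{\eta_0,\frac12\}$. It is not stated in \cite{V}. However, the
interpolation inequality is used in the proof of \cite[Lemma 2.3]{V}, on
which the rest of that argument depends, and it holds in all the
applications given there. Example~\ref{ex} shows that the theorem is
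false if (I) is simply omitted. In the other direction, \cite{V} requires
every $\tE_\eta$ to be a UMD space with type $2$, and we require this only
of $E$.

The proof rests on two observations. Let $Z$ be the sum of the
deterministic and the stochastic convolution. The increment
\[
Z(s,t)=Z(t)-P(t,s)Z(s)
\]
is an integral over $[s,t]$ alone, and its moments in $E$ are bounded at
once by a power of $t-s$. The first observation is that this bound already
contains the spatial regularity. If $t_n=t-2^{-n}(t-s)$, then
\[
Z(s,t)=\sum_{n\ge0}P(t,t_{n+1})Z(t_n,t_{n+1}),
\]
and each term is smoothed for a time equal to the length of its interval.
The series is therefore geometric in $E^t_\alpha$, and Kolmogorov's
criterion finishes the linear theory. The second observation is that the
factor $(1+\|u_0\|)^{-1}$ commutes with the stochastic integral. Once it is
put into the norm, a single contraction argument covers every $u_0$.

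These steps replace Lemmas 3.1, 6.1 and 6.4, Propositions 3.2 and 6.2, and
Theorem 4.1 in the proof in \cite{V}. They involve no fractional
integration operator, no stochastic Fubini theorem and no singular
Gronwall-type estimate. From the literature we take only the deterministic
bounds for $P(t,s)$, basic interpolation theory and stochastic calculus,
and Kolmogorov's criterion.

Several ingredients have a history. The increments $Z(s,t)$, and the idea
of trading their time regularity for space regularity, come from the mild
sewing lemma of Gubinelli and Tindel \cite{GT}; see \cite{GHN} for evolution
families and \cite{LS} for a stochastic version. Our series is an
elementary relative of these results. Applying Kolmogorov's criterion to
stochastic convolutions is classical \cite{Walsh,Hai}. The exponential
weight in time is Bielecki's, and it is also used in \cite{V}. The random
weight is a form of the familiar device of making an initial value
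integrable by an equivalent change of measure. Lemma~\ref{lem:det}, under
the interpolation inequality, is essentially \cite[Lemma 2.3]{V}, and we
include its proof.

Section~\ref{sec:prel} collects the preliminaries, and
Section~\ref{sec:conv} contains the estimate for convolutions. The
equation is set up in Section~\ref{sec:eq} and solved in
Section~\ref{sec:main}. The counterexample is in Section~\ref{sec:ex}. The
appendix is needed only when the interpolation inequality is not assumed.

\section{Preliminaries}\label{sec:prel}

An unmarked norm of a vector is that of $E$. Constants implied by
$\lesssim$ may depend on $T$, the exponents and the constants in the
hypotheses, but not on the times, vectors or processes being estimated.
Real spaces are complexified where resolvents occur, and $C^0$ means $C$.

\subsection{Parabolic evolution families}

Let $A(t)$, $t\in[0,T]$, be closed and densely defined operators on $E$.
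Condition (AT) consists of the following two requirements.
\begin{enumerate}
\item[(AT1)] There are $w\in\R$ and $\phi\in(\frac\pi2,\pi)$ such that
$\Sigma=\{0\}\cup\{\zeta:|\arg\zeta|\le\phi\}$ lies in the resolvent set
of each $A_w(t)=A(t)-w$, and
\[
\|R(\zeta,A_w(t))\|\lesssim(1+|\zeta|)^{-1},\qquad\zeta\in\Sigma.
\]
\item[(AT2)] There are $\mu,\nu\in(0,1]$ with $\mu+\nu>1$ such that, for
$\zeta\in\Sigma$,
\[
\|A_w(t)R(\zeta,A_w(t))(A_w(t)^{-1}-A_w(s)^{-1})\|
\lesssim|t-s|^\mu(1+|\zeta|)^{-\nu}.
\]
\end{enumerate}
Put $E^t_0=E$, $E^t_1=D(A(t))$ with the graph norm, and
$E^t_\alpha=(E,D(A(t)))_{\alpha,2}$ for $0<\alpha<1$. The following
deterministic result is due to Acquistapace and Terreni
\cite[Section 6]{AT} and Yagi \cite[Theorem 2.1]{Ya}; see also
\cite[Section 2]{Schn}. It is the starting point of \cite{V} as well.

\begin{theorem}\label{thm:AT}
Under (AT) there is a unique strongly continuous evolution family
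$(P(t,s))_{0\le s\le t\le T}$ such that, for each $x\in E$, the function
$u=P(\cdot,s)x$ belongs to $C^1((s,T];E)$ and satisfies $u(t)\in D(A(t))$
and $u'(t)=A(t)u(t)$ for $t>s$. For $s<t$,
\begin{align}
\|P(t,s)x\|_{E^t_\alpha}&\lesssim(t-s)^{\beta-\alpha}\|x\|_{E^s_\beta},
&&0\le\beta\le\alpha\le1,\ x\in E^s_\beta,\label{eq:smooth}\\
\|P(t,s)(-A_w(s))^\theta x\|&\lesssim(t-s)^{-\theta}\|x\|,
&&0\le\theta<\mu,\ x\in D((-A_w(s))^\theta).\label{eq:extra}
\end{align}
\end{theorem}

We write $P_\theta(t,s)$ for the bounded extension to $E$ of the operator
in \eqref{eq:extra}. By density,
\begin{equation}\label{eq:flow}
P_\theta(t,r)=P(t,s)P_\theta(s,r),\qquad r<s\le t.
\end{equation}
The function $s\mapsto P_\theta(t,s)x$ is strongly measurable, being the
pointwise limit of $P(t,s)(-A_w(s))^\theta nR(n,A_w(s))x$. These functions
are continuous in $s$ because the resolvents are, by (AT2) with $\zeta=0$.

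Regularity will be measured in a scale that does not depend on time.
\begin{enumerate}
\item[(H1)] There are $\eta_0\in(0,1]$ and Banach spaces $\tE_\eta$,
$0\le\eta\le\eta_0$, such that $\tE_0=E$,
$\tE_\alpha\hookrightarrow\tE_\eta$ for $\eta\le\alpha$, and
$E^t_\eta\hookrightarrow\tE_\eta$ uniformly in $t$.
\item[(I)] Either $\nu\ge\min\{\eta_0,\frac12\}$, or
\begin{equation}\label{eq:interp}
\|x\|_{\tE_\eta}\lesssim\|x\|^{1-\eta/\alpha}\|x\|_{\tE_\alpha}^{\eta/\alpha},
\qquad0<\eta<\alpha\le\eta_0,\ x\in\tE_\alpha.
\end{equation}
\end{enumerate}
By reiteration, \eqref{eq:interp} holds if $\tE_\eta=(E,Y)_{\eta,q}$ or
$\tE_\eta=[E,Y]_\eta$ for a fixed space $Y\hookrightarrow E$. If (I) fails,
it is restored by lowering $\eta_0$ to $\nu$. Thus the results below hold
for exponents less than $\nu$ without assuming (I).

\begin{lemma}\label{lem:det}
Assume (AT), (H1) and (I). Let $0\le\eta<\min\{\eta_0,\frac12\}$ and
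$\eta\le\alpha\le\eta_0$. Then
\[
\|P(t,s)x-x\|_{\tE_\eta}\lesssim(t-s)^{\alpha-\eta}\|x\|_{E^s_\alpha},
\qquad s<t,\ x\in E^s_\alpha.
\]
\end{lemma}

\begin{proof}
Put $y=P(t,s)x-x$. By \eqref{eq:smooth} and (H1),
$\|y\|_{\tE_\alpha}\lesssim\|x\|_{E^s_\alpha}$. If $\alpha>0$, then also
\begin{equation}\label{eq:derivative}
\|y\|\le\int_s^t\|A(r)P(r,s)x\|\,dr\lesssim(t-s)^\alpha\|x\|_{E^s_\alpha}.
\end{equation}
These are the cases $\eta=\alpha$ and $\eta=0$, and \eqref{eq:interp} gives
the others. The alternative $\nu\ge\min\{\eta_0,\frac12\}$ is treated in
the appendix.
\end{proof}

Applying the lemma to $P(s,0)x$ and using \eqref{eq:smooth}, we obtain
\begin{equation}\label{eq:initial}
\|P(t,0)x-P(s,0)x\|_{\tE_\eta}\lesssim(t-s)^{\alpha-\eta}\|x\|_{E^0_\alpha}.
\end{equation}
In particular, $P(\cdot,0)x$ is continuous in $\tE_\eta$ for
$x\in E^0_{\eta_0}$. The same is then true for all $x\in E^0_\eta$, since
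$E^0_{\eta_0}$ is dense in $E^0_\eta$ and
$\|P(t,0)x\|_{\tE_\eta}\lesssim\|x\|_{E^0_\eta}$.

\subsection{Stochastic integration}

Let $(\O,\F,\P)$ be a complete probability space. Let $(\F_t)_{t\in[0,T]}$
be a filtration, with the null sets added to $\F_0$, and let $W_H$ be an
$H$-cylindrical Brownian motion for this filtration. By a \emph{process} we
mean a strongly measurable and adapted function on $[0,T]\times\O$. The
space of $\g$-radonifying operators from $H$ to $E$ is denoted by
$\g(H,E)$.

Throughout, $E$ is a UMD space with type $2$. Then every process $\Phi$
with paths in $L^2(0,T;\g(H,E))$ is stochastically integrable, and for
$2\le p<\infty$,
\begin{equation}\label{eq:BDG}
\Big\|\int_0^T\Phi\,dW_H\Big\|_{L^p(\O;E)}
\lesssim\|\Phi\|_{L^p(\O;L^2(0,T;\g(H,E)))};
\end{equation}
see \cite{Brz,NVW}. The integral commutes with bounded operators on $E$ and
with bounded $\F_0$-measurable scalar factors. It is also \emph{local}: it
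vanishes a.s.\ on any event on which $\Phi$ vanishes identically.

We use Kolmogorov's criterion in the following form
\cite[Theorem I.2.1]{RY}. Let $X$ be a Banach space, and let
$Y:[0,T]\to L^p(\O;X)$ be H\"older continuous of order
$\sigma\in(\frac1p,1)$ with constant $M$ and $Y(0)=0$. If
$0\le\lambda<\sigma-\frac1p$, then $Y$ has a version with
$\|Y\|_{L^p(\O;C^\lambda([0,T];X))}\lesssim M$.

\section{Deterministic and stochastic convolutions}\label{sec:conv}

Fix $\theta_F,\theta_B\in[0,\mu)$ with $\theta_B<\frac12$, and put
\[
\kappa=\min\{1-\theta_F,\ \tfrac12-\theta_B,\ \eta_0\}.
\]
For processes $f$ in $E$ and $g$ in $\g(H,E)$ define
\[
J(f,g)(t)=\int_0^tP_{\theta_F}(t,r)f(r)\,dr
+\int_0^tP_{\theta_B}(t,r)g(r)\,dW_H(r).
\]
By \eqref{eq:extra} and H\"older's inequality, both integrals exist if the
paths of $f$ and $g$ are $p$-integrable for some $p>1/\kappa$.

\begin{proposition}\label{prop:conv}
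Assume (AT), (H1) and (I). Let $\eta,\lambda\ge0$ and $p\in(2,\infty)$
satisfy $\eta+\lambda+\frac2p<\kappa$. Suppose that
\[
N(t)=\Big(\int_0^t\E\big(\|f(r)\|^p+\|g(r)\|_{\g(H,E)}^p\big)\,dr\Big)^{1/p}
\]
is finite at $t=T$. Then $Z=J(f,g)$ has an adapted version with paths in
$C^\lambda([0,T];\tE_\eta)$, and
\begin{align}
\|Z(t)\|_{L^p(\O;\tE_\eta)}&\lesssim N(t),\qquad t\in[0,T],\label{eq:point}\\
\|Z\|_{L^p(\O;C^\lambda([0,T];\tE_\eta))}&\lesssim N(T).\label{eq:path}
\end{align}
\end{proposition}

\begin{proof}
Put $\beta=\kappa-\frac1p$ and $Z(s,t)=Z(t)-P(t,s)Z(s)$ for $s\le t$. Note
that $Z(0,t)=Z(t)$.

\emph{Step 1: the bound in $E$.} By \eqref{eq:flow},
\[
Z(s,t)=\int_s^tP_{\theta_F}(t,r)f(r)\,dr
+\int_s^tP_{\theta_B}(t,r)g(r)\,dW_H(r).
\]
Hence \eqref{eq:extra}, \eqref{eq:BDG} and H\"older's inequality in $r$ give
\begin{equation}\label{eq:E}
\begin{aligned}
\|Z(s,t)\|_{L^p(\O;E)}
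&\lesssim\big((t-s)^{1-\theta_F-\frac1p}+(t-s)^{\frac12-\theta_B-\frac1p}\big)N(t)\\
&\lesssim(t-s)^\beta N(t).
\end{aligned}
\end{equation}

\emph{Step 2: regularity in space.} Let $s<t$ and $t_n=t-2^{-n}(t-s)$.
Telescoping gives
\[
Z(s,t)=\sum_{n=0}^{m-1}P(t,t_{n+1})Z(t_n,t_{n+1})+Z(t_m,t),
\]
and the last term tends to $0$ in $L^p(\O;E)$ by \eqref{eq:E}. Let
$0\le\alpha<\beta$. Since $t-t_{n+1}=t_{n+1}-t_n=2^{-n-1}(t-s)$, the bounds
\eqref{eq:smooth} and \eqref{eq:E} show that the $n$th term has norm
$\lesssim(2^{-n}(t-s))^{\beta-\alpha}N(t)$ in $L^p(\O,\F_t;E^t_\alpha)$. The
series therefore converges in that space, and
\begin{equation}\label{eq:space}
\|Z(s,t)\|_{L^p(\O;E^t_\alpha)}\lesssim(t-s)^{\beta-\alpha}N(t).
\end{equation}
With $s=0$ and $\alpha=\eta$, this and (H1) give \eqref{eq:point} and the
adaptedness of $Z$ in $\tE_\eta$.

\emph{Step 3: regularity in time.} Choose $\alpha$ with
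$\eta+\lambda+\frac1p<\alpha<\beta$, and write
\[
Z(t)-Z(s)=Z(s,t)+(P(t,s)-I)Z(0,s).
\]
For the first term use \eqref{eq:space} with exponent $\eta$. For the
second use Lemma~\ref{lem:det} and \eqref{eq:space} with exponent $\alpha$.
The result is
\[
\|Z(t)-Z(s)\|_{L^p(\O;\tE_\eta)}\lesssim(t-s)^{\alpha-\eta}N(T).
\]
As $\lambda<\alpha-\eta-\frac1p$, Kolmogorov's criterion yields the required
version and \eqref{eq:path}.
\end{proof}

\section{The evolution equation and its mild solutions}\label{sec:eq}

Let $a\in[0,\eta_0)$. Let $E^t_{-\theta}$ be the completion of $E$ for the
norm $\|(-A_w(t))^{-\theta}x\|$. The coefficients $F(t,\omega,\cdot)$ and
$B(t,\omega,\cdot)$ are defined on $\tE_a$, with values in $E^t_{-\theta_F}$
and $\g(H,E^t_{-\theta_B})$. They enter the equation only through
\[
\hF(t,\omega,x)=(-A_w(t))^{-\theta_F}F(t,\omega,x),\qquad
\hB(t,\omega,x)=(-A_w(t))^{-\theta_B}B(t,\omega,x).
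\]
The assumptions on them are those of \cite[Section 5]{V}. We suppress
$\omega$.
\begin{enumerate}
\item[(H2)] We have $\theta_F\in[0,\mu)$ and $a+\theta_F<1$. For each
$x\in\tE_a$, $\hF(\cdot,x)$ is a process in $E$. Uniformly in $(t,\omega)$,
\[
\|\hF(t,x)-\hF(t,y)\|\lesssim\|x-y\|_{\tE_a},\qquad
\|\hF(t,x)\|\lesssim1+\|x\|_{\tE_a}.
\]
\item[(H3)] We have $\theta_B\in[0,\mu)$ and $a+\theta_B<\frac12$. For each
$x\in\tE_a$, $\hB(\cdot,x)$ is a process in $\g(H,E)$, and $\hB$ satisfies
the same two bounds in the norm of $\g(H,E)$.
\end{enumerate}
In particular, $a<\kappa$. If $V$ is a process in $\tE_a$, then
$\hF(\cdot,V)$ and $\hB(\cdot,V)$ are processes, by continuity in $x$.

\begin{definition}
A process $U$ with paths in $C([0,T];\tE_a)$ a.s.\ is a \emph{mild
solution} of \eqref{SE} if, for every $t\in[0,T]$,
\[
U(t)=P(t,0)u_0+J\big(\hF(\cdot,U),\hB(\cdot,U)\big)(t)\quad\text{a.s.}
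\]
\end{definition}

For continuous processes this agrees with \cite[Definition 5.2]{V}, since
the integrability condition imposed there is then automatic.

\section{Existence, uniqueness and regularity}\label{sec:main}

Parts (1) and (2) of the next result are \cite[Theorem 6.3]{V}, with (I)
made explicit. Theorem~\ref{thm:intro} is the case
$a=\theta_F=\theta_B=0$ of (1) and (3).

\begin{theorem}\label{thm:main}
Assume (AT), (H1), (I), (H2) and (H3). Let $u_0:\O\to E^0_a$ be strongly
$\F_0$-measurable.
\begin{enumerate}
\item Problem \eqref{SE} has a mild solution $U$ with paths in
$C([0,T];\tE_a)$ a.s., and it is unique up to indistinguishability.
\item If $\delta,\lambda\ge0$ and
$a+\delta+\lambda<\min\{1-\theta_F,\frac12-\theta_B,\eta_0\}$, then
\[
U-P(\cdot,0)u_0\in C^\lambda([0,T];\tE_{a+\delta})\quad\text{a.s.}
\]
\item If in addition $u_0\in E^0_{a+\delta+\lambda}$ a.s., then
$U\in C^\lambda([0,T];\tE_{a+\delta})$ a.s.
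\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\delta,\lambda$ as in (2); for (1) one may take $\delta=\lambda=0$.
Choose $p$ with $a+\delta+\lambda+\frac2p<\kappa$, and put
\[
v(t)=P(t,0)u_0,\qquad\rho=(1+\|u_0\|_{E^0_a})^{-1}.
\]
By the remarks after Lemma~\ref{lem:det}, $v$ has continuous paths in
$\tE_a$ and $\|\rho v(t)\|_{\tE_a}\lesssim1$.

\emph{Existence.} For $c>0$ let $\mathcal V$ be the Banach space of
processes in $\tE_a$, identified if equal a.e., for which
\[
\dbn V\dbn^p=\int_0^Te^{-ct}\,\E\|\rho V(t)\|_{\tE_a}^p\,dt<\infty.
\]
Put $L(V)=v+J(\hF(\cdot,V),\hB(\cdot,V))$. Since $\rho$ is bounded and
$\F_0$-measurable,
\begin{equation}\label{eq:weight}
\rho\,(L(V)-v)=J\big(\rho\hF(\cdot,V),\rho\hB(\cdot,V)\big).
\end{equation}
Both arguments of $J$ have norm $\lesssim1+\|\rho V\|_{\tE_a}$. By
Proposition~\ref{prop:conv}, $L(V)$ thus has a version with continuous
paths in $\tE_a$, and this version belongs to $\mathcal V$. By
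\eqref{eq:point} and the Lipschitz conditions,
\[
\E\|\rho(L(V_1)-L(V_2))(t)\|_{\tE_a}^p
\le C\int_0^t\E\|\rho(V_1-V_2)(s)\|_{\tE_a}^p\,ds,
\]
where $C$ does not depend on $c$. Multiplying by $e^{-ct}$ and integrating,
we get
\[
\dbn L(V_1)-L(V_2)\dbn^p\le\frac Cc\,\dbn V_1-V_2\dbn^p.
\]
For $c=2^pC$ the map $L$ is a strict contraction, so it has a fixed point
$V$. Let $U$ be the continuous version of $L(V)$. Then $U=V$ a.e.\ on
$[0,T]\times\O$, so $U(t)=L(V)(t)=L(U)(t)$ a.s.\ for each $t$. Thus $U$ is a
mild solution.

\emph{Uniqueness.} Let $U_1,U_2$ be mild solutions with continuous paths,
and let $D=U_1-U_2$. Then $D=J(f,g)$, where
$f=\hF(\cdot,U_1)-\hF(\cdot,U_2)$ and $g=\hB(\cdot,U_1)-\hB(\cdot,U_2)$. Fix
$n$, and let $\chi(t)$ be the indicator of the event
$\{\sup_{s\le t}\|D(s)\|_{\tE_a}\le n\}$. On this event $\chi=1$ on $[0,t]$,
so $D(t)=J(\chi f,\chi g)(t)$ a.s.\ there, by locality. By \eqref{eq:point}
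and the Lipschitz conditions, the bounded function
$m(t)=\E\big(\chi(t)\|D(t)\|_{\tE_a}^p\big)$ satisfies
$m(t)\le C\int_0^tm(s)\,ds$. Gronwall's lemma gives $m=0$. Letting
$n\to\infty$ and using continuity, we find that $D\equiv0$ a.s. In
particular, the solution constructed above does not depend on $p$.

\emph{Regularity.} Apply Proposition~\ref{prop:conv} with $\eta=a+\delta$ to
\eqref{eq:weight} with $V=U$. It gives a version of $\rho(U-v)$ with paths
in $C^\lambda([0,T];\tE_{a+\delta})$. This version is indistinguishable from
$\rho(U-v)$, as both are continuous in $E$. Dividing by $\rho$ proves (2),
and (3) follows from (2) and \eqref{eq:initial}.
\end{proof}

\begin{remark}
Changing the weight gives moment bounds, including those of
\cite[Proposition 6.2]{V}. Let $Y$ be the norm of $U-v$ in
$C^\lambda([0,T];\tE_{a+\delta})$. Put $R=1+\|u_0\|_{E^0_a}$ and suppose that
$M=\E R^r<\infty$, where $0<r<\infty$. Run the proof with $p>r$ and
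$\rho=R^{r/p-1}$, so that $\E(\rho R)^p=M$. Then
$\dbn U\dbn\le2\dbn L(0)\dbn\lesssim M^{1/p}$, and \eqref{eq:path} gives
$\E(\rho Y)^p\lesssim M$. By H\"older's inequality,
\[
\E Y^r\le\big(\E(\rho Y)^p\big)^{r/p}\big(\E R^r\big)^{1-r/p}
\lesssim1+\E\|u_0\|_{E^0_a}^r.
\]
\end{remark}

\begin{remark}
Only the cases $\beta=0$, $\beta=\alpha$ and $\alpha=1$ of \eqref{eq:smooth}
were used. They follow by interpolation from those with
$\alpha,\beta\in\{0,1\}$. Under \eqref{eq:interp}, the proof is therefore
unchanged if $E^t_\alpha$ is taken to be $(E,D(A(t)))_{\alpha,q}$ with
$q<\infty$, or $[E,D(A(t))]_\alpha$.
\end{remark}

\section{An example}\label{sec:ex}

This section is not needed for the proof. It shows that without (I) the
theorem can fail at any exponent between $\nu$ and $\frac12$, even for a
deterministic equation in a Hilbert space.

\begin{example}\label{ex}
Let $0<\nu<b<\frac12$, $T=2$ and $E=\R\times\ell^2$. For $n\ge1$ put
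$h_n=4^{-n}$ and $\Lambda_n=h_n^{-1/(b-\nu)}$. Let $\Lambda$ be the diagonal
operator on $\ell^2$ with entries $\Lambda_n$. Choose a Lipschitz function
$\psi:\R\to[0,1]$ that vanishes outside $(1,4)$ and equals $1$ on $[2,3]$.
Define $q(t)\in\ell^2$ by
\[
q_n(t)=\Lambda_n^{-b}\,\psi\big((t-1)/h_n\big).
\]
At most one coordinate of $q(t)$ is non-zero, and
$\Lambda_n^{\nu-b}=h_n$. Therefore
\begin{equation}\label{eq:q}
\|\Lambda^bq(t)\|_{\ell^2}\le1,\qquad
\|\Lambda^\nu(q(t)-q(s))\|_{\ell^2}\lesssim|t-s|.
\end{equation}
Set
\[
S(t)(y,z)=(y,z+yq(t)),\qquad A_0(y,z)=(-y,-\Lambda z),\qquad
A(t)=S(t)A_0S(t)^{-1}.
\]

\emph{The hypotheses.} Since $S(t)$ and $S(t)^{-1}$ are uniformly bounded,
(AT1) holds with $w=0$ and $\phi=\frac{3\pi}4$. A computation gives
\[
(A(t)^{-1}-A(s)^{-1})(y,z)=\big(0,\,-y(I-\Lambda^{-1})(q(t)-q(s))\big).
\]
On $\{0\}\times\ell^2$ the operator $A(t)R(\zeta,A(t))$ acts as
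$-\Lambda(\zeta+\Lambda)^{-1}$. For $\zeta\in\Sigma$ we have
$|\Lambda_n/(\zeta+\Lambda_n)|\lesssim\Lambda_n^\nu(1+|\zeta|)^{-\nu}$. By
\eqref{eq:q}, (AT2) holds with $\mu=1$ and the given $\nu$.

Let $\eta_0=1$ and $\tE_\eta=\R\times D(\Lambda^{\min\{\eta,b\}})$. We have
$E^t_\eta=S(t)(\R\times D(\Lambda^\eta))$ with uniformly equivalent norms,
and $S(t)$ is uniformly bounded on $\tE_\eta$ by \eqref{eq:q}. So (H1) holds,
and all the $\tE_\eta$ are Hilbert spaces. Finally, take $u_0=0$,
$F\equiv(1,0)$, $B\equiv0$ and $\theta_F=\theta_B=0$. All the stated
hypotheses of \cite[Theorem 6.3]{V} are then satisfied, for any
$a\in[0,\frac12)$.

\emph{The solution.} The mild solution in $E$ is the continuous function
$U(t)=\int_0^tP(t,s)(1,0)\,ds=(y(t),z(t))$. Its coordinates start from $0$
and solve
\[
y'=1-y,\qquad z_n'=-\Lambda_nz_n+(\Lambda_n-1)q_ny.
\]
Thus $y(t)=1-e^{-t}$ and $z(1)=0$. In the variation of constants formula
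for $z_n(1+3h_n)$ the integrand is non-negative. Keeping only the interval
$[1+2h_n,1+3h_n]$, we get
\[
\Lambda_n^b\,z_n(1+3h_n)\ge(1-e^{-1})(1-\Lambda_n^{-1})(1-e^{-\Lambda_nh_n})
\longrightarrow1-e^{-1}.
\]
Hence $U$ is not continuous in $\tE_b$ at $t=1$. Assertion (1) of
Theorem~\ref{thm:main} fails for $a=b$, and assertion (2) fails for $a=0$,
$\delta=b$ and every $\lambda\in(0,\frac12-b)$.
\end{example}

\begin{remark}
The shorter family $(\tE_\eta)_{0\le\eta\le b}$ does satisfy
\eqref{eq:interp}. Taking $\eta_0=b$, we see that the restriction by $\eta_0$
cannot be removed from Theorem~\ref{thm:intro}(2). It is part of
\cite[Theorem 6.3]{V}, and it has to be understood in the simplified
statement \cite[Theorem 1.1]{V} too.
\end{remark}

\appendix

\section{Lemma \ref{lem:det} without the interpolation inequality}

Suppose that $\nu\ge\min\{\eta_0,\frac12\}$, so that $\eta<\nu$. The cases
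$\eta=0$ and $\eta=\alpha$ were proved without \eqref{eq:interp}, so let
$0<\eta<\alpha$. Put $h=t-s$.

First take $x\in D(A(s))$ with $\|A_w(s)x\|\le1$, and write
\[
y=P(t,s)x-x=\big[P(t,s)x-A_w(t)^{-1}A_w(s)x\big]
+\big(A_w(t)^{-1}-A_w(s)^{-1}\big)A_w(s)x.
\]
As in \eqref{eq:derivative}, $\|y\|\lesssim h$. The term in square brackets
is bounded in $E^t_1$ by \eqref{eq:smooth}, and (AT2) applies to the other
term. Together with (AT1), this gives for $r>0$
\[
k(r):=\|A_w(t)R(r,A_w(t))y\|\lesssim\min\{h,\ r^{-1}+h^\mu r^{-\nu}\}.
\]
The decomposition $y=-A_w(t)R(r,A_w(t))y+rR(r,A_w(t))y$ shows that the
$K$-functional of $y$ for the couple $(E,E^t_1)$ satisfies
$K(1/r,y)\lesssim k(r)$. Splitting the integral at $r=1/h$, and using
$\eta<\nu$ and $\mu+\nu>1$, we obtain
\[
\|y\|_{E^t_\eta}^2\lesssim\int_0^\infty r^{2\eta}k(r)^2\,\frac{dr}r
\lesssim h^{2(1-\eta)}+h^{2(\mu+\nu-\eta)}\lesssim h^{2(1-\eta)}.
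\]

By (H1), $P(t,s)-I$ thus maps $E^s_1$ into $\tE_\eta$ with norm
$\lesssim h^{1-\eta}$. It also maps $E^s_\eta$ into $\tE_\eta$ with norm
$\lesssim1$. For $\alpha<1$ put $\sigma=(\alpha-\eta)/(1-\eta)$. The
reiteration theorem \cite[Theorem 3.5.3]{BL} gives
$E^s_\alpha=(E^s_\eta,E^s_1)_{\sigma,2}$, with constants independent of $s$.
Interpolating in the domain space only, we conclude that $P(t,s)-I$ maps
$E^s_\alpha$ into $\tE_\eta$ with norm
$\lesssim h^{\sigma(1-\eta)}=h^{\alpha-\eta}$. \qed

\end{document}
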